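# Matrix-J-unitary and matrix-J-inner rational series: a proof by Lagrange multipliers at one point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alpay and Kalyuzhnyĭ-Verbovetzkiĭ proved that a noncommutative rational series is matrix-$J$-unitary exactly when the Lyapunov or Stein equations of a minimal realization have a block diagonal Hermitian solution. They also proved that it is matrix-$J$-inner exactly when this solution is positive definite. We give a short proof using only linear algebra and calculus. The solution is a Lagrange multiplier at one boundary point. Derivatives along the boundary give the equations, and inward derivatives at the same point give uniqueness and positivity. The line and the circle are treated together, for every signature matrix $J$.

## 1. The theorem

Fix a $q\times q$ matrix $J=J^*=J^{-1}$. Let $\mathbb C^r=\mathbb C^{r_1}\oplus\dots\oplus\mathbb C^{r_N}$, with coordinate projections $P_k$. An $r\times r$ matrix is *structured* if it is block diagonal for this decomposition.

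The rational $q\times q$ series in noncommuting variables $z_1,\dots,z_N$ are the series with a Givone–Roesser realization [1, 4]:
$$
F(z)=D+C(I-\Delta(z)A)^{-1}\Delta(z)B,\qquad \Delta(z)=\sum_k z_kP_k,\qquad M=\begin{pmatrix}A&B\\ C&D\end{pmatrix}. \tag{1}
$$
For a nonempty word $w=k_1\cdots k_m$, put $A_w=P_{k_1}AP_{k_2}\cdots AP_{k_m}$. The coefficient of $z_{k_1}\cdots z_{k_m}$ in $F$ is $CA_wB$. A minimal realization has two properties:

* it is *observable*: the rows of the matrices $CA_w$ span $\mathbb C^{1\times r}$;
* it is *controllable*: the columns of the matrices $A_wB$ span $\mathbb C^r$.

Indeed, the common kernel of the $CA_w$ and the column span of the $A_wB$ are invariant under $A$ and all $P_k$. If either property failed, a quotient or a restriction would give a smaller realization. We use minimality only through these two properties.

To evaluate $F$ at a tuple $Z$ of $n\times n$ matrices, put $\Delta(Z)=\sum_kP_k\otimes Z_k$ and tensor the constant matrices with $I_n$. Set
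$$
E(Z)=J\otimes I_n-F(Z)(J\otimes I_n)F(Z)^*,
\qquad
\delta(Z_k)=\begin{cases}Z_k+Z_k^*&\text{(line case)},\\ I-Z_k^*Z_k&\text{(circle case)}.\end{cases}
$$
Let $\Omega_n$ be the set of tuples with all $\delta(Z_k)\ge0$. Let $\partial_n$ be the set of tuples with all $\delta(Z_k)=0$, that is, the skew-Hermitian tuples or the unitary tuples.

The series $F$ is *matrix-$J$-unitary* if $E=0$ on every $\partial_n$. It is *matrix-$J$-inner* if, in addition, $E\ge0$ on every $\Omega_n$. Both conditions are imposed wherever the rational function $F(Z)$ is defined.

**Theorem** ([1, Theorems 4.1, 5.3 and 6.1–6.4]). *Let (1) be a minimal realization.*

**(a)** *$F$ is matrix-$J$-unitary if and only if some structured Hermitian matrix $G=\operatorname{diag}(G_1,\dots,G_N)$ satisfies $R_G=0$, where*
$$
R_G=\begin{pmatrix}AG+GA^*+BJB^*&GC^*+BJD^*\\ CG+DJB^*&DJD^*-J\end{pmatrix}\qquad\text{(line)},
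$$
$$
R_G=M\begin{pmatrix}G&0\\0&J\end{pmatrix}M^*-\begin{pmatrix}G&0\\0&J\end{pmatrix}\qquad\text{(circle)}.
$$

**(b)** *Such a $G$ is unique and invertible. In terms of the associated Hermitian matrix $H=G^{-1}$, the equation $R_G=0$ is equivalent to*
$$
DJD^*=J,\qquad A^*H+HA=-C^*JC,\qquad B=-H^{-1}C^*JD\qquad\text{(line)},
$$
$$
M^*\operatorname{diag}(H,J)\,M=\operatorname{diag}(H,J)\qquad\text{(circle)}.
$$

**(c)** *A matrix-$J$-unitary $F$ is matrix-$J$-inner if and only if $H>0$.*

**(d)** *A matrix-$J$-inner $F$ has a minimal realization with $H=I$, unique up to structured unitary similarity.*

This is the main theorem of [1], and it extends a one-variable theorem of Alpay and Gohberg [3]. The results of [1] on $J$-unitary factorizations, selfadjoint series and model spaces are built on it and are not discussed here.

## 2. Earlier proofs and what is new

The only earlier proof of the full theorem that I know is the original one. The survey [7] and the recent application [8] both refer to it. It has four main ingredients.

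1. A theorem on null spaces of matrix substitutions, proved in the separate paper [2], converts identities between matrix values into identities between series.
2. The inverse of a minimal realization is shown to be minimal. The state-space similarity theorem, applied to two realizations of $F^{-1}$, then produces $H$. Uniqueness of the similarity shows that $H=H^*$.
3. Positivity of $H$ uses the positive kernel of a one-variable $J$-inner function, a block amplification, analytic continuation of positive kernels through a reproducing kernel Hilbert space, and the null-space theorem again.
4. The circle is reduced to the line by a Cayley transform, which must be shown to preserve minimality.

For $J=I$ on the polydisk, related realization theorems follow from cone separation [5, 6]. For matrix monotone functions, Pascoe and Tully-Doyle [9, Lemma 4.1] give a short positivity argument using rank-one derivatives, direct sums and a spanning statement. That argument could be adapted to shorten item 3, but it would leave the construction of $H$ to be done separately.

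**What is new** is the proof. We construct one boundary point at which a certain square matrix is invertible, and differentiate there. This replaces all four items in the proof of (a)–(c). Similarity of realizations enters only in (d), which is a statement about similarity, and is proved there. The argument also shows that the single matrix size $n=r+q$ suffices to test both properties (Section 4).

Several individual devices are borrowed:

* Viewing a Lyapunov matrix as a dual variable is familiar from the Kalman–Yakubovich–Popov lemma [10].
* Full-rank state–input matrices come from persistency of excitation [11], and are used to test dissipativity in [12].
* The basis selection in Step 2 is the usual one for reducing weighted automata [13].
* Tensors are treated as matrices as in [6], and the perturbation in Step 4 is of the kind used in [1, 9].

None of the results of these papers is needed below.

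## 3. Proof

We use one standard fact.

**Density.** *A nonzero polynomial in the entries of $Z$ is nonzero on a dense subset of $\partial_n$, and on a dense subset of $\Omega_n$.*

For $\Omega_n$ this holds because $\Omega_n$ is the closure of its interior. Near $Z\in\partial_n$, use the holomorphic coordinates $K\mapsto(Z_k+K_k)_k$ for the line and $K\mapsto(Z_ke^{K_k})_k$ for the circle. Skew-Hermitian tuples $K$ are mapped into $\partial_n$, and they are the real points in suitable complex linear coordinates. A holomorphic function vanishing at all real points near $0$ has zero Taylor series. So a polynomial vanishing on $\partial_n$ near $Z$ is zero.

### Step 1. Trajectories and sufficiency

For any $n\times(r+q)$ matrix $T=(X\ \ U)$, write $TM=(\Xi\ \ Y)$, so that
$$
\Xi=XA+UC,\qquad Y=XB+UD.
$$
Let $X_k$ and $\Xi_k$ be the $n\times r_k$ column blocks of $X$ and $\Xi$. For structured Hermitian $G$, define two real quadratic forms in $T$:
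$$
\ell(T)=\operatorname{tr}(UJU^*-YJY^*),\qquad
s_G(T)=\begin{cases}\operatorname{tr}(XG\Xi^*+\Xi GX^*)&\text{(line)},\\ \operatorname{tr}(\Xi G\Xi^*-XGX^*)&\text{(circle)}.\end{cases}
$$
Expanding gives, in both cases,
$$
s_G(T)-\ell(T)=\operatorname{tr}(TR_GT^*). \tag{2}
$$

Call $T$ a *trajectory at $Z$* if $X_k=Z_k\Xi_k$ for all $k$, or equivalently if
$$
X=\sum_kZ_k(XA+UC)P_k. \tag{3}
$$
On a trajectory,
$$
s_G(T)=\sum_k\operatorname{tr}\big(\delta(Z_k)\,\Xi_kG_k\Xi_k^*\big). \tag{4}
$$

Let $p(Z)$ be the determinant of the linear map $X\mapsto X-\sum_kZ_kXAP_k$. It is a polynomial with $p(0)=1$. Call $Z$ *regular* if $p(Z)\ne0$. At a regular $Z$, each $U$ determines exactly one trajectory, which depends continuously on $Z$.

To relate trajectories to $F$, identify the matrix $b^\top a$ with the row vector $a\otimes b$, for rows $a$ and $b$, and extend linearly. This identification is isometric. It turns $X\mapsto Z_kXQ$ into right multiplication by $Q\otimes Z_k^\top$. Write $x,u,y$ for the rows corresponding to $X,U,Y$, and $Z^\top=(Z_k^\top)_k$. Then (3) reads
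$$
x=\big(x(A\otimes I)+u(C\otimes I)\big)\Delta(Z^\top).
$$
At a regular $Z$, solving for $x$ gives $y=uF(Z^\top)$, and hence $\ell(T)=uE(Z^\top)u^*$. Transposition preserves $\partial_n$ and $\Omega_n$. By density and continuity we obtain:

> $E=0$ on $\partial_n$ if and only if $\ell=0$ on all trajectories at regular points of $\partial_n$.
>
> $E\ge0$ on $\Omega_n$ if and only if $\ell\ge0$ on all trajectories at regular points of $\Omega_n$.

If $R_G=0$, then $\ell=s_G$ by (2). So (4) shows that $F$ is matrix-$J$-unitary, and that it is matrix-$J$-inner if $G>0$. This proves sufficiency in (a) and (c).

### Step 2. An invertible trajectory

From now on let $n=r+q$ and $U_0=\binom{I_q}{0}\in\mathbb C^{n\times q}$.

**Lemma.** *There is a dense set of regular points $Z\in\partial_n$ at which the trajectory $T=(X\ \ U_0)$ is an invertible matrix.*

*Proof.* We first find one such regular $Z$ without requiring $Z\in\partial_n$.

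Build a list of rows $(x_i,u_i)$, starting with $(0,e_1),\dots,(0,e_q)$, where the $e_i$ are the rows of $I_q$. Whenever, for some listed row $j$ and some $k$, the vector
$$
x=(x_jA+u_jC)P_k
$$
is outside the span of the $x_i$ already listed, append the row $(x,0)$. When the process stops, the span of the $x_i$ contains the rows of every $CP_k$ and is invariant under every $AP_k$. By observability it is all of $\mathbb C^{1\times r}$. The list therefore forms an invertible matrix $(X\ \ U_0)$.

Put $(Z_k)_{ij}=1$ if row $i$ was produced from the pair $(j,k)$, and let all other entries be $0$. Then (3) holds by construction. The $Z_k$ are strictly lower triangular, so $X\mapsto\sum_kZ_kXAP_k$ is nilpotent and $Z$ is regular.

Now let $Z$ vary, and let $X(Z)$ solve (3) with $U=U_0$. By Cramer's rule,
$$
p(Z)\det\big(p(Z)X(Z)\ \ \ U_0\big)
$$
is a polynomial in $Z$. It is nonzero at the point just constructed, so it is nonzero on a dense subset of $\partial_n$. ∎

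Fix one such point $Z\in\partial_n$ and its invertible trajectory $T$. The columns of $X_k=Z_k\Xi_k$ are independent, so $\Xi_k$ has a left inverse $L_k$. Put
$$
W_k=I\quad\text{(line)},\qquad W_k=-Z_k\quad\text{(circle)}.
$$
In both cases $W_k$ is unitary, and the tangent vectors to the real manifold $\partial_n$ at $Z$ are the tuples $(W_kK_k)_k$ with $K_k^*=-K_k$.

### Step 3. Derivatives along the boundary produce $G$

Suppose $F$ is matrix-$J$-unitary. On the manifold $\partial_n\times\mathbb C^{n\times n}$, consider the constraints
$$
X_k-Z_k\Xi_k=0,\qquad k=1,\dots,N.
$$
At our point $(Z,T)$, their derivative with respect to $X$ is invertible because $Z$ is regular. By Step 1, $\ell$ vanishes on the constraint set near this point. The Lagrange multiplier rule therefore applies.

Use the real inner product $\langle P,Q\rangle=2\operatorname{Re}\operatorname{tr}(P^*Q)$, and write the multipliers as $W_k\Lambda_k$ with $\Lambda_k\in\mathbb C^{n\times r_k}$. The rule says that
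$$
d\ell(\dot T)=\sum_k\big\langle W_k\Lambda_k,\ \dot X_k-Z_k\dot\Xi_k-W_kK_k\Xi_k\big\rangle \tag{5}
$$
for all $\dot T=(\dot X\ \ \dot U)$ and all skew-Hermitian $K_k$, where $\dot\Xi=\dot XA+\dot UC$.

*Take $\dot T=0$.* Then $\Lambda_k\Xi_k^*$ is orthogonal to every skew-Hermitian matrix, so it is Hermitian. Hence
$$
G_k:=L_k\Lambda_k=L_k(\Lambda_k\Xi_k^*)L_k^*
$$
is Hermitian, and
$$
\Lambda_k=(\Lambda_k\Xi_k^*)L_k^*=\Xi_k\Lambda_k^*L_k^*=\Xi_kG_k.
$$
Put $G=\operatorname{diag}(G_1,\dots,G_N)$.

*Take all $K_k=0$.* For the line we have $W_k\Xi_k=\Xi_k$ and $-Z_k^*W_k\Xi_k=X_k$. For the circle we have $W_k\Xi_k=-X_k$ and $-Z_k^*W_k\Xi_k=\Xi_k$. Substituting $\Lambda_k=\Xi_kG_k$ in (5) gives
$$
d\ell(\dot T)=\begin{cases}\langle\Xi G,\dot X\rangle+\langle XG,\dot\Xi\rangle&\text{(line)},\\ \langle\Xi G,\dot\Xi\rangle-\langle XG,\dot X\rangle&\text{(circle)}.\end{cases}
$$
In both cases the right side is $ds_G(\dot T)$. Thus $T$ is a critical point of the quadratic form (2), which means that $TR_G=0$. Since $T$ is invertible, $R_G=0$. This proves (a).

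### Step 4. Inward derivatives give uniqueness and positivity

Let $G$ be any structured Hermitian solution of $R_G=0$. Fix $k$ and a unit vector $v\in\mathbb C^n$. Replace $Z_k$ by $Z_k+\varepsilon W_kvv^*$ and leave the other coordinates unchanged. Then
$$
\delta(Z_k+\varepsilon W_kvv^*)=\begin{cases}2\varepsilon\,vv^*&\text{(line)},\\ (2\varepsilon-\varepsilon^2)\,vv^*&\text{(circle)}.\end{cases}
$$
For small $\varepsilon>0$ the new point is regular and lies in $\Omega_n$. Let $T_\varepsilon$ be its trajectory with $U=U_0$, so that $T_\varepsilon\to T$ as $\varepsilon\downarrow0$. By (2) and (4),
$$
v^*\Xi_kG_k\Xi_k^*v=\lim_{\varepsilon\downarrow0}\frac{\ell(T_\varepsilon)}{2\varepsilon}. \tag{6}
$$
The right side does not involve $G$, and $\Xi_k^*$ maps onto $\mathbb C^{r_k}$. So (6) determines $G_k$, and $G$ is unique. If $F$ is matrix-$J$-inner, the right side is nonnegative, so $G\ge0$.

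### Step 5. Invertibility

Let $R_G=0$ and $V=\operatorname{ran}G$. This subspace is invariant under every $P_k$. By controllability, $V=\mathbb C^r$ will follow once we show that $\operatorname{ran}B\subset V$ and $AV\subset V$.

*Line.* Since $DJD^*=J$, the matrix $D$ is invertible, and $B=-GC^*(JD^*)^{-1}$ has range in $V$. Then $AG=-GA^*-BJB^*$ also has range in $V$.

*Circle.* Put $\Sigma=\operatorname{diag}(G,J)$. From $\Sigma=M\Sigma M^*$ we get $\operatorname{ran}\Sigma\subset M(\operatorname{ran}\Sigma)$, and equality holds by dimension. So $M$ maps $V\oplus\mathbb C^q$ into itself, which gives both inclusions.

Thus $G$ is invertible. Together with Step 4, this proves (c).

It remains to rewrite the equations in terms of $H=G^{-1}$. For the circle, $M\Sigma M^*=\Sigma$ and $M^*\Sigma^{-1}M=\Sigma^{-1}$ both say that $\Sigma M^*\Sigma^{-1}$ is the inverse of $M$.

For the line, $DJD^*=J$ gives $D^*JD=J$ in the same way. Multiplying on the right by $JD$ shows that $GC^*+BJD^*=0$ is equivalent to $B=-GC^*JD$. Given this, $HBJB^*H=C^*JC$, and therefore
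$$
H(AG+GA^*+BJB^*)H=HA+A^*H+C^*JC.
$$
This completes (b).

### Step 6. The normal form

A structured similarity $(A,B,C)\mapsto(SAS^{-1},SB,CS^{-1})$ preserves $F$ and replaces $G$ by $SGS^*$. If $H>0$, the choice $S=H^{1/2}$ gives a minimal realization with $H=I$.

For uniqueness we recall the standard argument that two minimal realizations of $F$, unprimed and primed, are similar. For all nonempty words $v$ and $w$,
$$
CA_vA_wB=C'A'_vA'_wB',
$$
because the two sides are either both zero or both the same coefficient of $F$. By observability, a finite sum $\sum_w A_wBu_w$ vanishes if and only if $\sum_w A'_wB'u_w$ does. By controllability, $S(A_wBu)=A'_wB'u$ therefore defines a linear bijection.

This map satisfies $SP_k=P'_kS$ and $C=C'S$. It also satisfies $SB=B'$ and $SA=A'S$, since $B=\sum_kP_kB$ and $AA_w=\sum_kA_{kw}$. If both realizations have $G=I$, the uniqueness in (b) gives $SS^*=I$. This proves (d) and completes the proof of the Theorem. ∎

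## 4. Two consequences

**Corollary (one matrix size suffices).** *Let (1) be minimal, let $n=r+q$, and let $\mathcal O$ be an open set of tuples of $n\times n$ matrices that meets $\partial_n$. If $E=0$ on $\mathcal O\cap\partial_n$, then $F$ is matrix-$J$-unitary. If also $E\ge0$ on $\mathcal O\cap\Omega_n$, then $F$ is matrix-$J$-inner.*

*Proof.* By the Lemma, the point $Z$ of Step 2 can be chosen with $Z^\top\in\mathcal O$. Steps 3 and 4 use the hypotheses only near that point. They give $R_G=0$, and under the second hypothesis $G\ge0$. Then (2) and (4) give the conclusions in every matrix size. ∎

**The kernel identities.** The identities that accompany the theorem in [1] follow directly from $R_G=0$. Suppress the factors $\otimes I_n$, and put
$$
\varphi(Z)=C(I-\Delta(Z)A)^{-1},\qquad \tau(Z)=\big(\varphi(Z)\Delta(Z)\ \ \ I\big).
$$
Then $\tau(Z)M=\big(\varphi(Z)\ \ F(Z)\big)$. Expanding $\tau(Z)R_G\,\tau(Z')^*=0$ gives
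$$
J-F(Z)JF(Z')^*=\begin{cases}\varphi(Z)H^{-1}\big(\Delta(Z)+\Delta(Z')^*\big)\varphi(Z')^*&\text{(line)},\\[2pt] \varphi(Z)H^{-1}\big(I-\Delta(Z)\Delta(Z')^*\big)\varphi(Z')^*&\text{(circle)}.\end{cases}
$$
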